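\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newdefinition{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\newcommand{\halfup}[1]{\lceil #1/2\rceil}
\newcommand{\halfdown}[1]{\lfloor #1/2\rfloor}

\begin{document}

\begin{frontmatter}
\title{Extending 3-Decompositions to Graphs of arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-decomposition conjecture, proved by Ma in 2026, splits the edges of a connected cubic graph into a spanning tree, a 2-regular subgraph, and a matching.
For larger degrees the 2-regular subgraph has to become an even one, and a matching no longer suffices as the third part.
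Lyngsie and Merker showed that a star forest does.

We determine how large the degrees in the third part have to be, exactly when the maximum degree is even and up to an additive~1 when it is odd.
Every connected graph decomposes into a spanning tree, an even subgraph, and a forest in which each vertex $v$ has degree at most $\halfup{d(v)}$.
For every even maximum degree this is optimal, also among regular graphs.
Star forests cannot achieve this bound, as stars with $\Delta-2$ edges may be unavoidable.
We conjecture that the bound can be rounded down, which for cubic graphs is Ma's theorem.
We prove this for a class of unbounded degree that contains all subcubic graphs, but leave the general case open.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
To decompose a graph means to distribute its edges among some subgraphs, each edge going to precisely one of them.
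In 2011 Hoffmann-Ostenhof \cite{Ost11} asked whether every connected cubic graph can be decomposed into a spanning tree, a 2-regular subgraph, and a matching, the last two possibly being empty.

For fifteen years such \emph{3-decompositions} were found one class at a time.
Akbari, Jensen, and Siggers \cite{AJS15} treated Hamiltonian graphs.
Planar graphs were settled by Ozeki and Ye \cite{OY16} in the 3-connected case and by Hoffmann-Ostenhof, Kaiser, and Ozeki \cite{HKO18} in general.
Xie, Zhou, and Zhou \cite{XZZ20} and Bachtler and Krumke \cite{BK22} started from a 2-factor that has three cycles or is arranged like a star.
In August 2026 Ma \cite{Ma26} proved the conjecture, and shorter proofs have since been given by Kostochka, Ma, Wu, and Xiang \cite{KMWX26} and by Heinrich and Volk \cite{HV26}.

This leads to the question of what remains true without the restriction on the degrees.
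The natural replacement for the 2-regular subgraph is an \emph{even} subgraph, one in which all degrees are even.
The closest earlier work is by Lyngsie and Merker \cite{LM19}.
They proved that every connected graph decomposes into a spanning tree, an even subgraph, and a star forest.
They also showed that a matching is not enough, even for regular graphs.
For cubic graphs their theorem gives paths with at most two edges, as had been obtained by Li and Cui \cite{LC14}.
In general it puts no bound on the size of the stars beyond the trivial $\Delta-1$, where $\Delta$ is the maximum degree.

Our main result is that half of the degree is enough at every vertex.
\begin{theorem}
\label{main}
Every connected graph $G$ decomposes into a spanning tree, an even subgraph, and a forest $F$ such that
\[
d_F(v)\leq\halfup{d_G(v)}\qquad\text{for all } v\in V(G).
\]
In particular, $G$ decomposes into a spanning tree, an even subgraph, and $\halfup{\Delta}$ matchings.
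\end{theorem}
Fewer than $\halfdown{\Delta}$ matchings do not suffice in general, so Theorem~\ref{main} is optimal for every even $\Delta$.
The forest cannot be taken to be a star forest, because stars with $\Delta-2$ edges may be unavoidable.
For odd degrees we expect that one can round down.
\begin{conjecture}
\label{conj}
Every connected graph $G$ decomposes into a spanning tree, an even subgraph, and a forest $F$ such that $d_F(v)\leq\halfdown{d_G(v)}$ for all $v\in V(G)$.
\end{conjecture}
For cubic graphs this is the 3-decomposition conjecture, and for Eulerian graphs it is Theorem~\ref{main}.
We prove it for one more class.
\begin{definition}
An edge $vw$ is \emph{heavy at $v$} if $w$ has degree at least~3.
A graph is \emph{thin} if at most three edges are heavy at each vertex.
\end{definition}
All subcubic graphs are thin, and so is every graph that arises from an arbitrary one by subdividing all edges outside some subcubic subgraph.
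\begin{theorem}
\label{thin}
Conjecture~\ref{conj} holds for thin graphs.
\end{theorem}

Let us be clear about the scope of these results.
We fall short of proving Conjecture~\ref{conj}, which would be the sharp extension of Ma's theorem to all graphs.
The proof of Theorem~\ref{main} is elementary and independent of Ma's theorem, and it does not imply that theorem.
The proof of Theorem~\ref{thin} uses Ma's theorem as its base case.

In Section~\ref{sec:fragile} we remove as large an even subgraph as possible and show that the rest can be built by attaching one vertex at a time with at most two edges.
In Section~\ref{sec:trees} we find spanning trees in such graphs.
The two theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:example} contains the graphs that attain the bounds.

\section{Fragile Graphs and their Orderings}
\label{sec:fragile}
Graphs are finite.
They may have parallel edges, two of which form a cycle of length~2.
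They have no loops, except for one auxiliary graph in Section~\ref{sec:trees}.
We write $d_G(v)$ for the degree of $v$ in $G$, and we regard a set of edges as a spanning subgraph when we speak of its degrees.

We use the terminology of \cite{Ma26}.
\begin{definition}
A cycle $Z$ of a connected graph $H$ is \emph{separating} if $H-E(Z)$ is disconnected.
A connected graph is \emph{fragile} if all of its cycles are separating.
\end{definition}
The passage to fragile graphs in the following observation is standard, see \cite{HKO18,LM19}.
\begin{observation}
\label{basic}
\begin{enumerate}
\item[(i)] Every connected graph $G$ has an even subgraph $C$ such that $G-E(C)$ is fragile.
\item[(ii)] Every connected subgraph of a fragile graph is fragile.
\item[(iii)] If $T$ is a spanning tree of a fragile graph $H$, then $H-E(T)$ is a forest.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), choose an even subgraph $C$ with as many edges as possible such that $G-E(C)$ is connected.
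A non-separating cycle of $G-E(C)$ could be added to $C$, so there is none.

For (ii), let $Z$ be a non-separating cycle of a connected subgraph $K$ of $H$.
The ends of each edge of $Z$ are joined by a path in $K-E(Z)$.
Hence $Z$ does not separate $H$ either.

For (iii), deleting a cycle of $H-E(T)$ would leave $T$ intact.
\qed
\end{proof}

We need a known source of non-separating cycles.
For simple graphs the next lemma is a special case of a theorem of Borse and Waphare \cite{BW13}, which is related to the work of Thomassen and Toft \cite{TT81}.
As we allow parallel edges, we include a proof.
It follows the argument given in \cite{Ma26}.
\begin{lemma}
\label{nonsep}
Let $H$ be a connected graph with at least two vertices and let $c\in V(H)$.
If all vertices other than $c$ have degree at least~3, then $H$ is not fragile.
\end{lemma}
\begin{proof}
The graph $H$ contains a cycle, since it has at most one leaf.
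Among the connected subgraphs $Q$ that contain $c$ and for which $K=H-E(Q)$ contains a cycle, choose one with the most edges.
Every component of $K$ meets $Q$, because $H$ is connected.
So a component of $K$ that contains a cycle has an edge $e$ with an end in $Q$.
By the choice of $Q$, the graph $K-e$ is a forest.
Therefore $K$ has exactly one cycle $Z$.

Let $D$ be a component of $K-E(Z)$.
It is a tree, and it contains at most one vertex of $Z$, as $K$ has no second cycle.
Suppose that $D$ is disjoint from $Q$.
Then all its vertices have degree at least~3 in $K$.
In $D$, a vertex of $Z$ thus has degree at least~1 and every other vertex has degree at least~3.
No tree has such degrees.
Hence every component of $K-E(Z)$ meets the connected graph $Q$, and $H-E(Z)$ is connected.
\qed
\end{proof}

Given an ordering $v_1,\ldots,v_n$ of the vertices, the \emph{back edges} of $v_i$ are the edges joining it to $\{v_1,\ldots,v_{i-1}\}$.
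Each edge is a back edge of exactly one vertex.
\begin{lemma}
\label{order}
The vertices of a fragile graph $H$ have an ordering $v_1,\ldots,v_n$ in which each $v_i$ with $i\geq2$ has one or two back edges.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Let $n\geq2$.
If $H$ has a cut vertex, let $B$ be an end block of $H$ and let $c$ be the cut vertex of $H$ that lies in $B$.
Otherwise let $B=H$ and let $c$ be any vertex.

The graph $B$ is fragile by Observation~\ref{basic}~(ii).
By Lemma~\ref{nonsep} it has a vertex $v\neq c$ with $d_B(v)\leq2$.
This vertex is not a cut vertex of $H$, and all its edges lie in $B$.
So $H-v$ is connected and hence fragile.
We order it by induction and append $v$.
\qed
\end{proof}

\section{Finding Spanning Trees in fragile Graphs}
\label{sec:trees}
An ordering as in Lemma~\ref{order} gives many spanning trees, since we may keep any one back edge at each vertex.
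We make these choices so that the discarded edges are spread evenly.
In fact the complementary choices are then just as good.
\begin{lemma}
\label{balanced}
The edge set of a fragile graph $H$ has a partition into sets $F_0$, $F_1$, and $F_2$ such that $F_0\cup F_1$ and $F_0\cup F_2$ are spanning trees and
\[
|d_{F_1}(v)-d_{F_2}(v)|\leq1\qquad\text{for all } v\in V(H).
\]
\end{lemma}
\begin{proof}
Fix an ordering as in Lemma~\ref{order}, and let $W$ be the set of vertices with two back edges.
Define an auxiliary graph $A$ on $V(H)$ as follows.
For each $w\in W$, with back edges $wa$ and $wb$, it has an edge $e_w$ joining $a$ and $b$.
This edge is a loop if $a=b$.

The graph $A$ has an orientation in which the in-degree $d_A^-(v)$ and the out-degree $d_A^+(v)$ differ by at most~1 at every vertex, where a loop contributes~1 to both.
To obtain it, join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex again.

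If a vertex has just one back edge, we put that edge into $F_0$.
For $w\in W$ we put the back edge leading to the head of $e_w$ into $F_1$ and the one leading to its tail into $F_2$.
If $e_w$ is a loop, each of the two sets receives one of the parallel back edges.

For $j\in\{1,2\}$, the set $F_0\cup F_j$ contains exactly one back edge of every vertex but the first.
It is therefore a spanning tree.
Let $\varepsilon(v)=1$ if $v\in W$ and $\varepsilon(v)=0$ otherwise.
An edge at $v$ is a back edge either of $v$ itself or of a later vertex.
Counting the two kinds separately gives
\[
d_{F_1}(v)=\varepsilon(v)+d_A^-(v)\qquad\text{and}\qquad d_{F_2}(v)=\varepsilon(v)+d_A^+(v).
\]
These numbers differ by at most~1.
\qed
\end{proof}

In a subcubic graph this may still leave two non-tree edges at a vertex.
Excluding that is the hard part of the 3-decomposition conjecture, and we use it in the following form.
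\begin{theorem}[Ma \cite{Ma26}, see also {\cite[Theorem~8]{HV26}}]
\label{ma}
Every fragile graph of maximum degree at most~3, with parallel edges allowed, decomposes into a spanning tree and a matching.
\end{theorem}
We extend this to thin graphs by lowering large degrees two at a time, each step costing the vertex one non-tree edge.
Note that subgraphs of thin graphs are thin.
\begin{lemma}
\label{thinfragile}
Every thin fragile graph $H$ has a spanning tree $T$ such that $F=H-E(T)$ satisfies $d_F(v)\leq\halfdown{d_H(v)}$ for all $v\in V(H)$.
\end{lemma}
\begin{proof}
We use induction on the number of edges.
If $H$ has maximum degree at most~3, then Theorem~\ref{ma} applies, and the edge at a vertex of degree~1 automatically belongs to the tree.

Suppose that $H$ has a cut vertex.
Then it is the union of two connected graphs with fewer edges that share only this vertex.
Both are thin and fragile.
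The union of the trees given by induction is as required, because $\halfdown{a}+\halfdown{b}\leq\halfdown{(a+b)}$.

So we may assume that $H$ has no cut vertex and has a vertex $x$ of degree at least~4.
Since $H$ is thin, it does not consist of parallel edges between two vertices.
Thus $H$ is 2-connected, it has minimum degree at least~2, and each vertex of degree~2 has two distinct neighbours.
It follows that $x$ has at least $d_H(x)-3$ distinct neighbours of degree~2.

First let $d_H(x)=4$.
Take a neighbour $s$ of $x$ of degree~2, and let $u$ be the other neighbour of $s$.
The graph $H-s$ is connected, thin, and fragile.
We add $su$ to the tree obtained for it by induction.
The only new non-tree edge is $sx$.
Now $s$ meets one non-tree edge and $x$ meets at most $\halfdown{3}+1=2$, as required.

Now let $d_H(x)\geq5$.
Take two neighbours $s$ and $s'$ of $x$ of degree~2, and let $u$ and $u'$ be their other neighbours.
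The vertices $s$ and $s'$ are not adjacent, as otherwise $x$ would be a cut vertex.
Hence $u,u'\notin\{x,s,s'\}$, although $u=u'$ is possible.
Obtain $H'$ from $H-s-s'$ by adding a new vertex $z$ and two edges $zu$ and $zu'$.
It has two edges fewer than $H$, and we check that the induction hypothesis applies to it.

The vertices $s$ and $s'$ are non-adjacent leaves of the connected graph $H-x$, so $H-x-s-s'$ is connected.
Both $x$ and $z$ have edges to this graph, so $H'$ is connected.
The degree of $x$ has dropped by~2, the other old vertices have kept their degrees, and $z$ has degree~2.
Hence $H'$ is thin.
A cycle of $H'$ through $z$ is separating, since deleting its edges isolates $z$.
A cycle $Z$ of $H'$ that avoids $z$ is also a cycle of $H$.
If $H'-E(Z)$ were connected, then so would be $H-E(Z)$, which contains the walk $usxs'u'$ in place of $uzu'$.
Thus $H'$ is fragile.

Let $T'$ be the spanning tree of $H'$ given by induction.
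If $z$ is a leaf of $T'$, we may assume by symmetry that $zu\in E(T')$, and we set
\[
T=(T'-z)+su+s'x.
\]
This is a spanning tree of $H$.
The non-tree edge $zu'$ is replaced by $s'u'$, and $sx$ is the only further new non-tree edge.

If $z$ has degree~2 in $T'$, then $T'-z$ has two components, one containing $u$ and the other containing $u'$.
By symmetry we may assume that $x$ lies in the component of $u$, and we set
\[
T=(T'-z)+su+s'x+s'u'.
\]
This is again a spanning tree of $H$, and $sx$ is the only new non-tree edge.

In both cases $s$ and $s'$ each meet at most one non-tree edge, and $x$ meets at most $\halfdown{(d_H(x)-2)}+1=\halfdown{d_H(x)}$.
At all other vertices the number of non-tree edges is unchanged.
\qed
\end{proof}

\section{Proof of the main Theorems}
\label{sec:proof}
We prove Theorem~\ref{main} in a slightly stronger form, in which each vertex meets the bound of Conjecture~\ref{conj} in at least one of two decompositions.
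\begin{theorem}
\label{two}
Every connected graph $G$ has two decompositions $(T_1,C,F_1)$ and $(T_2,C,F_2)$ into a spanning tree, an even subgraph, and a forest such that $F_1$ and $F_2$ are edge-disjoint and every vertex $v$ satisfies
\[
\max\{d_{F_1}(v),d_{F_2}(v)\}\leq\halfup{d_G(v)}
\quad\text{and}\quad
\min\{d_{F_1}(v),d_{F_2}(v)\}\leq\halfdown{d_G(v)}.
\]
\end{theorem}
\begin{proof}
Choose $C$ by Observation~\ref{basic}~(i) and apply Lemma~\ref{balanced} to $G-E(C)$.
Let $T_1=F_0\cup F_2$ and $T_2=F_0\cup F_1$.
These are spanning trees of $G$, and $F_1$ and $F_2$ are forests because each lies in one of them.
At a vertex $v$, the integers $d_{F_1}(v)$ and $d_{F_2}(v)$ differ by at most~1 and their sum is at most $d_G(v)$.
Both inequalities follow.
\qed
\end{proof}
The first assertion of Theorem~\ref{main} is contained in this.
The second holds because a forest of maximum degree $k$ is the union of $k$ matchings.
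By taking the better of the two decompositions we also obtain the following.
\begin{corollary}
The decomposition in Theorem~\ref{main} can be chosen such that $d_F(v)\leq\halfdown{d_G(v)}$ holds for all vertices of even degree and for at least half of the vertices of odd degree.
\end{corollary}

It remains to prove Theorem~\ref{thin}.
\begin{proof}
Let $G$ be connected and thin, and choose $C$ by Observation~\ref{basic}~(i).
The graph $H=G-E(C)$ is thin and fragile.
Lemma~\ref{thinfragile} gives a spanning tree $T$ of $H$, and hence of $G$, such that $F=H-E(T)$ satisfies
\[
d_F(v)\leq\halfdown{d_H(v)}\leq\halfdown{d_G(v)}
\]
for all $v$.
By Observation~\ref{basic}~(iii), $F$ is a forest.
\qed
\end{proof}

\section{Constructing Graphs for which the Bounds are attained}
\label{sec:example}
All graphs in this section are simple.
A non-empty even subgraph contains a cycle.
So if a fragile graph is decomposed into a spanning tree, an even subgraph, and a third part, then the even subgraph has no edges.
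Note also that every cycle through a vertex of degree~2 is separating.

We begin with the graphs $K_{2,n}$, whose role as an obstruction was pointed out in \cite{LM19}.
The idea of making an example regular by attaching blocks to its vertices of degree~2 is also taken from there.
\begin{theorem}
For every $\Delta\geq2$ there is a connected thin graph of maximum degree $\Delta$ such that, in each decomposition into a spanning tree, an even subgraph, and a third part $F$, some vertex has degree at least $\halfdown{\Delta}$ in $F$.
For even $\Delta\geq4$ there is also a connected $\Delta$-regular graph with this property.
\end{theorem}
\begin{proof}
The graph $K_{2,\Delta}$ is thin and fragile.
Hence $F$ is the complement of a spanning tree and has $2\Delta-(\Delta+1)=\Delta-1$ edges.
Each of them meets the colour class of size~2, so one of the two vertices in this class meets at least $\halfup{(\Delta-1)}=\halfdown{\Delta}$ of them.

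Now let $\Delta\geq4$ be even.
For each vertex $s$ of degree~2 in $K_{2,\Delta}$, take a new copy of $K_{\Delta+1}$, delete a matching of size $(\Delta-2)/2$ from it, and join the ends of the deleted edges to $s$.
The resulting graph is connected and $\Delta$-regular, and $K_{2,\Delta}$ is one of its blocks.
A spanning tree restricts to a spanning tree of this block.
An even subgraph restricts to an even subgraph of it, being a union of edge-disjoint cycles.
So the first part applies.
\qed
\end{proof}

Finally, we show that Theorem~\ref{main} and the theorem of Lyngsie and Merker cannot be combined: for star forests, the trivial bound $\Delta-1$ can be improved by at most~1.
\begin{theorem}
For every $\Delta\geq3$ there is a connected thin graph of maximum degree $\Delta$ such that each decomposition into a spanning tree, an even subgraph, and a star forest contains a star with at least $\Delta-2$ edges.
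\end{theorem}
\begin{proof}
Let $m=\Delta-2$.
Start with a 4-cycle $Z=x_1y_1y_2x_2x_1$.
For $i\in\{1,2\}$ add a set $W_i$ of $m$ new vertices, each adjacent to $x_i$ and $y_i$.
This graph is thin and has maximum degree $\Delta$.
Deleting $E(Z)$ separates $W_1$ from $W_2$, and every other cycle passes through a vertex of degree~2.
So the graph is fragile, and the star forest $F$ is the complement of the spanning tree $T$.

Some edge of $Z$ lies in $F$.
Since $F$ is a star forest, one end of this edge has degree~1 in $F$, and by symmetry we may assume that this end is $x_1$.
Then all edges between $x_1$ and $W_1$ belong to $T$.

If $x_1y_1\in E(T)$, then all $m$ edges between $y_1$ and $W_1$ lie in $F$, because $T$ contains no triangle.
Otherwise $x_1y_1\in E(F)$, and at least $m-1$ of the edges between $y_1$ and $W_1$ lie in $F$, because $T$ contains no 4-cycle.
In either case $d_F(y_1)\geq m$.
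\qed
\end{proof}

\end{document}
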